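\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\setlist[enumerate]{label={\roman*.}, ref={(\roman*)}}

\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\rest}{\mathord{\vert}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\rn}{\bm}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
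\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\AEHP}{\mathtt{AEHP}}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\diam}{diam}
\def\Erdos{Erd\H{o}s}

\title{Countable Ramsey in every arity:\\ minimal obstructions and natural density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A hereditary class has the approximate \Erdos--Hajnal property if each of its convergent
  sequences has almost uniform subsets of linear size. Coregliano and Malliaris proved that a class
  of graphs has this property exactly when it omits a cograph, and they asked what happens for
  hypergraphs and other structures. We give the answer for every finite relational language: there
  are finitely many minimal classes without the property, every class without it contains one of
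  them, and we describe them all. There are exactly $22$ for $3$-uniform hypergraphs and
  $2^{k^{(2+o(1))k}}$ for $k$-uniform hypergraphs. It follows that the property is decidable for
  finitely defined classes and always yields uniform sets of polynomial size.

  We also answer their question about natural density. A stable structure on the positive integers
  whose initial segments converge has an almost uniform set of positive natural density, and it can
  even be partitioned into such sets. Here stability cannot be weakened to the approximate
  \Erdos--Hajnal property.
\end{abstract}

\section{Introduction}

Ramsey's Theorem gives every graph on the positive integers an infinite clique or anti-clique, but
says nothing about how thinly this set is spread. Coregliano and Malliaris~\cite{CM22a} found that
a structure theory appears once a vanishing proportion of errors is tolerated. They proved that a
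countable structure has an almost uniform set of positive upper density precisely when it has an
almost stable one. They then asked which hereditary restrictions can play the role of stability.
These are the classes with the \emph{approximate \Erdos--Hajnal property} ($\AEHP$), meaning that
every convergent sequence in the class has almost uniform subsets of linear size. For graphs they
gave the answer~\cite[Theorem~8.10]{CM22a}: the only obstruction is the class of induced subgraphs
of recursive blow-ups of the $4$-cycle, that is, the class of cographs.

Two limitations of these theorems are posed as problems in~\cite[\S9]{CM22a}. The characterization
covers only graphs, and in higher arity it is unclear how a recursive blow-up should treat tuples
that meet one part more than once without lying inside it. Also, the almost uniform sets have only
positive \emph{upper} density. We resolve both problems.

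Our replacement for a recursive blow-up is a \emph{pattern}: a structure on the branches of the
infinite $r$-ary tree in which the relations on a tuple depend only on the labeled subtree that it
spans. We prove that a hereditary class in a finite language of arity at most $k$ has $\AEHP$ if
and only if it omits a finite substructure of each non-trivial pattern with $r=\max\{k,3\}$
(Theorem~\ref{thm:basis}). There are finitely many such patterns, and this value of $r$ is optimal.
As a consequence, $\AEHP$ gives exactly uniform sets of polynomial size in every language
(Theorem~\ref{thm:poly}), which was known for graphs~\cite[Theorem~8.11]{CM22a}.

We then determine exactly which hereditary classes are minimal without $\AEHP$
(Theorem~\ref{thm:minimal}). In place of the single class of cographs, there are $22$ such classes
of $3$-hypergraphs and $2^{k^{(2+o(1))k}}$ of $k$-hypergraphs (Theorem~\ref{thm:count}). The same
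analysis settles the ``principality'' problem of~\cite[\S9]{CM22a}, which asks when $\AEHP$ can be
expressed as the omission of some member of one fixed family (Proposition~\ref{prop:principal}).

For the second problem, Coregliano and Malliaris showed that stability alone does not give positive
natural density, and asked whether it does when the initial segments of the structure converge. We
prove that it does. In fact, the positive integers then split into sets of positive natural density
between and within which all relations are almost constant (Theorem~\ref{thm:partition}). This
gives a natural density version of their dichotomy (Theorem~\ref{thm:density}). In contrast with
upper density, $\AEHP$ is not enough here, even for triangle-free graphs.

Let us place the methods among earlier work. The substitution argument is due to Alon, Pach and
Solymosi~\cite{APS01} and, for limits, to~\cite[Theorem~7.10]{CM22a}; the related notion of
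persistence is developed in~\cite{CM22b}. We combine it with a form of the Ramsey theorems for
trees of Deuber~\cite{Deu75} and Milliken~\cite{Mil79}. Our comparison of patterns uses the method
of canonical functions, which Bodirsky, Jonsson and Pham~\cite{BJP16} applied to binary trees. The
partition of a \emph{single} stable limit into countably many homogeneous parts is known: it goes
back to Keisler~\cite{Kei87} and to stable regularity~\cite{MS14,AFP17}, and it appears
in~\cite[Discussion~3.9]{CM22a} and~\cite{CT24}. What we add is that such partitions can be made to
agree across all initial segments. Finally, the neighboring problem of polynomial-sized independent
sets under a forbidden non-induced hypergraph was recently solved by Gishboliner, Hajebi and
Li~\cite{GHL26} and Hajebi~\cite{Haj26}. The answer there is governed by the iterated blow-up of an
edge, which gives one of our minimal classes.

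\medskip

After Section~\ref{sec:notation}, which fixes terminology, the text has three parts.
\begin{itemize}
\item Section~\ref{sec:patterns} characterizes $\AEHP$ by patterns, and Section~\ref{sec:cons}
  draws the consequences for finite and countable structures.
\item Section~\ref{sec:minimal} classifies the minimal obstructions, and Section~\ref{sec:hyper}
  counts them for hypergraphs.
\item Section~\ref{sec:density} treats natural density. Its main proof does not use the first two
  parts.
\end{itemize}
Section~\ref{sec:concl} lists some remaining questions, and Appendix~\ref{sec:ramsey} proves the
Ramsey statement that we need.

\section{Some notation}\label{sec:notation}

We write $\NN\df\{0,1,\ldots\}$, $\NN_+\df\NN\setminus\{0\}$ and $[n]\df\{1,\ldots,n\}$. Fix a
finite relational language $\cL$ and an integer $k\geq2$ bounding the arities $k(P)$ of its
symbols. As in~\cite{CM22a}, relations hold only on injective tuples, which is no loss of
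generality~\cite[Theorem~2.3]{CR20}. Substructures and copies are induced. We speak of hereditary
classes of finite structures instead of universal theories. The class $\Age(N)$ consists of the
finite structures that embed in $N$, and $\Forb(\cG)$ consists of those with no copy of a member of
$\cG$.

A structure is \emph{trivial} if each predicate holds on all injective tuples or on none. In a set
with more than $k$ elements, any two injective tuples of the same length at most $k$ are joined by
a sequence of injective tuples that changes one entry at a time. Hence a non-trivial structure with
more than $k$ vertices contains a copy of a member of
\[
  \cF_0\df\{\text{non-trivial structures with vertex set }[k+1]\}.
\]

Let $(N_n)_n$ be a sequence of finite structures whose sizes tend to infinity. It is \emph{almost
trivial} if, for each predicate, the proportion of tuples satisfying it converges to $0$ or to $1$.
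It is \emph{convergent}, with \emph{limit} $\phi$, if for each finite $M$ the proportion $p(M,N_n)$
of $|M|$-sets inducing a copy of $M$ tends to a number $\phi(M)$, the \emph{density} of $M$. A
\emph{limit of $\cC$} is the limit of a sequence in $\cC$, and a \emph{trivial} limit is the limit
of an almost trivial sequence. A \emph{sub-object} of $\phi$ is a limit of $(N_n\rest_{U_n})_n$ for
some $(N_n)_n$ converging to $\phi$ and some $U_n\subseteq V(N_n)$ with $\lim|U_n|/|N_n|>0$. We
write $\cC\in\AEHP$ if every limit of $\cC$ has a trivial sub-object. This is equivalent to the
formulation in the introduction~\cite[Discussion~7.14]{CM22a}, and it passes to hereditary
subclasses.

A \emph{theon} $\cN$ assigns to each $P\in\cL$ a Borel set $\cN_P$ of families $(\xi_A)_A$ of
numbers in $[0,1]$, indexed by the non-empty $A\subseteq[k(P)]$. Given a countable set $V$, take
independent uniform variables $\rn\xi_A\in[0,1]$ for the finite non-empty $A\subseteq V$. The random
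structure $\rn K_V$ satisfies $P$ on an injective tuple $\alpha\colon[k(P)]\to V$ when
$(\rn\xi_{\alpha(A)})_A\in\cN_P$. We call the $\rn\xi_{\{v\}}$ \emph{vertex variables}. We use two
facts.
\begin{enumerate}[label=(T\arabic*), ref=(T\arabic*)]
\item\label{T1} The limits are exactly the functions $\phi(M)=\Pr[\rn K_{V(M)}\cong M]$ given by
  theons, and $\phi$ is a limit of a hereditary class $\cC$ if and only if all structures of
  positive density lie in $\cC$~\cite[Theorem~3.4]{CR20}.
\item\label{T2} Given a theon for $\phi$, the sub-objects of $\phi$ are exactly the limits obtained
  by sampling the vertex variables with density $f/\int f$, where $f\colon[0,1]\to[0,1]$ is
  measurable and $\int f>0$~\cite[Lemma~5.8]{CM22a}.
\end{enumerate}

Let $\cA$ be a set of structures on a common finite vertex set $V$. We call $\cA$ \emph{persistent}
in $\phi$ if every sub-object of $\phi$ gives positive density to some member of $\cA$.
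By~\ref{T2}, this means that for every $U\subseteq[0,1]$ of positive measure,
\begin{equation}\label{eq:persist}
  \Pr[\rn K_V\in\cA\text{ and all vertex variables lie in }U]>0.
\end{equation}
A limit is trivial if and only if all members of $\cF_0$ have density zero. Indeed, the latter
condition makes $\rn K_{[2k]}$ almost surely trivial, so the truth values of a predicate on two
disjoint tuples are independent and almost surely equal, and therefore deterministic. Consequently,
\emph{$\phi$ has no trivial sub-object if and only if $\cF_0$ is persistent in $\phi$}.

\section{Characterization via patterns}\label{sec:patterns}

For $r\geq2$, let $X_r\df[r]^\NN$. We regard $[r]^h$ as a subset of $X_r$ by padding words with the
letter $1$, and we write $x\wedge y$ for the longest common prefix of distinct $x,y\in X_r$.

\begin{definition}
  The \emph{inner nodes} of a finite non-empty $S\subseteq X_r$ are the words $x\wedge y$ for
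  distinct $x,y\in S$. Under the prefix order, they form a rooted tree whose leaves are the elements
  of $S$. Label the edge from an inner node $w$ to a child by the letter that follows $w$ in that
  child. The set of labels leaving $w$ is the \emph{alphabet} of $w$. The isomorphism type of this
  labeled tree is the \emph{shape} of $S$. The shape of an injective tuple is defined in the same
  way, with the leaves numbered.

  For $I\subseteq[r]$ with $|I|\geq2$, an \emph{$I$-star} is a tuple $(x_i)_{i\in I}$ for which
  there is a word $w$ such that each $x_i$ begins with $wi$. A \emph{star} is an $[r]$-star.

  An \emph{$r$-pattern} is an $\cL$-structure on $X_r$ in which injective tuples of the same shape
  satisfy the same predicates.
\end{definition}

Shapes do not record the lengths of the inner nodes. The shape of a tuple determines the shapes of
its subtuples, and every shape with at most $h+1$ leaves occurs in $[r]^h$. In particular, there
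are finitely many $r$-patterns. The patterns that are graphs are the recursive blow-ups of graphs
on $[r]$.

\begin{theorem}\label{thm:basis}
  Let $q\df\max\{k,3\}$. For a hereditary class $\cC$, the following are equivalent.
  \begin{enumerate}
  \item\label{b:aehp} $\cC\in\AEHP$.
  \item\label{b:q} No non-trivial $q$-pattern $\Pi$ satisfies $\Age(\Pi)\subseteq\cC$.
  \item\label{b:all} No non-trivial pattern $\Pi$, on any number of letters, satisfies
    $\Age(\Pi)\subseteq\cC$.
  \end{enumerate}
\end{theorem}

The letter $q$ keeps this meaning from now on. The proof first builds a recursive blow-up in which
only the stars are controlled, and then uses a Ramsey theorem to regularize all other tuples.

\begin{definition}
  Let $\cF$ be a set of structures on $[r]$. A \emph{loose blow-up of $\cF$ of height $h\geq1$} is a
  structure on $[r]^h$ such that, for every star $(x_i)_{i\in[r]}$ in it, the map $i\mapsto x_i$ is
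  an embedding of some member of $\cF$. We write $\cF^{(h)}$ for the set of these structures.

  Let $\cA$ and $\cB$ be sets of structures on disjoint finite non-empty sets $V$ and $W$, and let
  $v\in V$. Then $\cA^{v\to\cB}$ is the set of structures on $(V\setminus\{v\})\cup W$ whose
  restriction to $W$ is in $\cB$ and whose restriction to $(V\setminus\{v\})\cup\{w\}$, with $w$
  renamed $v$, is in $\cA$ for every $w\in W$.
\end{definition}

Note that $\cF^{(1)}=\cF$, and that $\cF^{(h+1)}$ arises from $\cF$ by substituting $\cF^{(h)}$ for
each of the $r$ original vertices in turn. The next lemma is a version
of~\cite[Theorem~7.10]{CM22a}.

\begin{lemma}\label{lem:subst}
  If $\cA$ and $\cB$ are persistent in $\phi$, then so is $\cA^{v\to\cB}$.
\end{lemma}

\begin{proof}
  Fix a theon for $\phi$ and a set $U$ of positive measure. Let $z$ denote the variables indexed by
  subsets of $V\setminus\{v\}$, and let $\gamma(z,x)$ be the probability that $\rn K_V\in\cA$ given
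  $z$ and $\rn\xi_{\{v\}}=x$. By~\eqref{eq:persist} and Fubini's Theorem, there is a set of $z$ of
  positive measure, with vertex variables in $U$, for which
  $U_z\df\{x\in U\mid\gamma(z,x)>0\}$ has positive measure.

  Fix such a $z$. The variables indexed by subsets of $W$ are independent of $z$, so with positive
  probability $\rn K_W\in\cB$ and $\rn\xi_{\{w\}}\in U_z$ for all $w\in W$. Condition on these
  variables as well. The remaining requirements, one for each $w\in W$, depend on disjoint sets of
  the remaining variables. They therefore hold together with probability
  $\prod_{w\in W}\gamma(z,\rn\xi_{\{w\}})>0$.
\end{proof}

The following lemma is proved in Appendix~\ref{sec:ramsey}.

\begin{lemma}\label{lem:ramsey}
  For all $r\geq2$ and $\ell,m,h\geq1$ there is $H$ with the following property. Whenever the
  injective tuples of length at most $\ell$ in $[r]^H$ are colored with $m$ colors, there is a
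  shape-preserving injection $e\colon[r]^h\to[r]^H$ such that the color of $e(\vec x)$ depends only
  on the shape of $\vec x$.
\end{lemma}

\begin{proposition}\label{prop:general}
  Let $r\geq2$ and let $\cF$ be a set of structures on $[r]$. For a hereditary class $\cC$, the
  following are equivalent.
  \begin{enumerate}
  \item\label{g:pers} $\cF$ is persistent in some limit of $\cC$.
  \item\label{g:loose} $\cC$ meets $\cF^{(h)}$ for every $h$.
  \item\label{g:pat} $\cC$ contains the age of an $r$-pattern whose stars induce a member of $\cF$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For \ref{g:pers}$\implies$\ref{g:loose}, Lemma~\ref{lem:subst} shows that every $\cF^{(h)}$ is
  persistent in the same limit. One of its members thus has positive density and lies in $\cC$.

  For \ref{g:loose}$\implies$\ref{g:pat}, fix $h\geq k$ and take a member of $\cC\cap\cF^{(H)}$ with
  $H$ large. Color each injective tuple of length at most $k$ by the set of predicates it satisfies
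  and apply Lemma~\ref{lem:ramsey}. Since $e$ sends stars to stars, we obtain a member of
  $\cC\cap\cF^{(h)}$ that is the restriction of an $r$-pattern to $[r]^h$. Some pattern $\Pi$ arises
  for infinitely many $h$, and then $\Age(\Pi)\subseteq\cC$.

  For \ref{g:pat}$\implies$\ref{g:pers}, use base $r$ expansions to identify $[0,1]$, up to null
  sets, with $X_r$. The pattern then becomes a theon that reads only the vertex variables, and it
  represents a limit of $\cC$ by~\ref{T1}. The stars have some measure $\delta>0$ in $(X_r)^r$.
  Deleting a common prefix preserves shapes, so they also have relative measure $\delta$ in $Z^r$
  whenever $Z$ is the set of sequences with a given prefix. If $U$ has positive measure, Lebesgue's
  Density Theorem gives such a $Z$ in which $U$ has relative measure greater than $1-\delta/r$. So
  the stars in $U^r$ have positive measure, which gives~\eqref{eq:persist}.
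\end{proof}

To change the number of letters, let $g=(g_1,\ldots,g_s)$, with $s\geq2$, be a tuple of distinct
words of equal length over $[r]$. Let $\sigma_g\colon X_s\to X_r$ replace each letter $i$ by the
word $g_i$. This map acts on shapes by the following rule.
\begin{quote}
  \emph{Replacement rule.} The shape of $\sigma_g(\vec x)$ is obtained from that of $\vec x$ by
  replacing each inner node with alphabet $I$ by the tree of $(g_i)_{i\in I}$, and attaching the
  subtree with label $i$ at the leaf $g_i$.
\end{quote}
Thus pulling an $r$-pattern $\Pi$ back along $\sigma_g$ gives an $s$-pattern $\Pi_g$ with
$\Age(\Pi_g)\subseteq\Age(\Pi)$. Its stars induce the structure that $\Pi$ induces on $g$.

\begin{proofof}{Theorem~\ref{thm:basis}}
  By Proposition~\ref{prop:general} for $\cF_0$, the class $\cC$ fails $\AEHP$ if and only if it
  contains the age of a $(k+1)$-pattern with non-trivial stars. This gives
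  \ref{b:all}$\implies$\ref{b:aehp}. It also gives \ref{b:aehp}$\implies$\ref{b:q}, because a
  non-trivial pattern $\Pi$ is non-trivial on some $(k+1)$-tuple $g$ of words, and then $\Pi_g$ has
  non-trivial stars.

  For \ref{b:q}$\implies$\ref{b:all}, let $\Pi$ be a pattern with $\Age(\Pi)\subseteq\cC$, so that
  $\Pi_g$ is trivial for every $q$-tuple $g$. Fix $P\in\cL$. Suppose that two entries of $g$ form an
  $\alpha$-star, where $|\alpha|=2$. By the replacement rule, the image of $\sigma_g$ contains the
  shape of $g$ and all shapes occurring in $\alpha^\NN$. Hence $P$ has a constant truth value
  $c_\alpha$ on the injective tuples of $\alpha^\NN$, and it has the same value on those of $g$.

  Given $\alpha=\{a,b\}$ and $\beta=\{c,d\}$, the three words $a1$, $bc$, $bd$ contain both an
  $\alpha$-star and a $\beta$-star. As $q\geq3$, they extend to a $q$-tuple, so $c_\alpha=c_\beta$.
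  As $q\geq k$, every injective $k(P)$-tuple has the shape of a subtuple of some $q$-tuple $g$, so
  $P$ takes this common value on it. Therefore $\Pi$ is trivial.
\end{proofof}

\begin{remark}
  The variant $\AEHP'$ of~\cite[\S9]{CM22a} asks for a sub-object in which exactly one structure of
  each size has positive density. It too is characterized by finitely many patterns. Call a
  structure \emph{chainable} if, for some linear order on its vertices, the predicates satisfied by
  a tuple depend only on its order type. Frasnay~\cite{Fra65} proved that there is $p=p(\cL)$ such
  that every infinite structure whose $p$-element substructures are all isomorphic is chainable.

  Let $\cF$ consist of the structures on $[p+1]$ with two non-isomorphic $p$-element substructures.
  If a limit gives density zero to all of $\cF$, then $\rn K_{\NN_+}$ almost surely satisfies
  Frasnay's hypothesis. It also almost surely contains every structure of positive density, so there
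  is only one of each size. The converse is clear. Hence $\AEHP'$ fails for $\cC$ exactly when $\cF$
  is persistent in a limit of $\cC$, and Proposition~\ref{prop:general} applies.
\end{remark}

\section{Consequences for finite and countable models}\label{sec:cons}

A first consequence is that $\AEHP$ is decidable for $\cC=\Forb(\cG)$ with $\cG$ finite. If the
members of $\cG$ have at most $n$ vertices, then $\Age(\Pi)\subseteq\cC$ if and only if
$\Pi\rest_{[q]^n}\in\cC$, and there are finitely many $q$-patterns to test.

Next, in the countable dichotomy~\cite[Theorem~6.4]{CM22a}, almost stability can be replaced by
finitely many explicit conditions, which form a weaker hypothesis on the given set.

\begin{theorem}\label{thm:upper}
  Let $N$ be a structure on $\NN_+$. Call $(N\rest_{U\cap[n_\ell]})_\ell$ a \emph{large sequence}
  if $U\subseteq\NN_+$, the integers $n_\ell$ increase, and $\lim|U\cap[n_\ell]|/n_\ell>0$. The
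  following are equivalent.
  \begin{enumerate}
  \item\label{u:triv} Some large sequence is almost trivial.
  \item\label{u:omit} There is a large sequence such that each non-trivial $q$-pattern $\Pi$ has a
    finite substructure $M_\Pi$ whose density in the sequence tends to zero.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For \ref{u:triv}$\implies$\ref{u:omit}, choose every $M_\Pi$ non-trivial. Conversely, the class
  $\cC$ that forbids all the $M_\Pi$ has $\AEHP$ by Theorem~\ref{thm:basis}, and every finite
  structure outside $\cC$ has density tending to zero in the given large sequence. By
  \cite[Theorem~7.12]{CM22a}, these two properties imply~\ref{u:triv}.
\end{proof}

For finite structures, the counting argument of~\cite{APS01} applies directly to loose blow-ups.

\begin{theorem}\label{thm:poly}
  If $\cC\in\AEHP$, then there is $c>0$ such that every sufficiently large $M\in\cC$ has a trivial
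  substructure with at least $|M|^c$ vertices.
\end{theorem}

\begin{proof}
  Say that an integer $a\geq1$ \emph{forces} $\cA$ if every $a$-subset of $V(M)$ contains a copy of
  a member of $\cA$. We claim that if $a$ forces $\cA$, whose vertex set $V$ has size $p$, and $b$
  forces $\cB$, then $n\df a^pb$ forces $\cA^{v\to\cB}$. Indeed, the number of injections of $V$
  into a given $n$-set that embed a member of $\cA$ is at least
  \[
    \binom na\Big/\binom{n-p}{a-p}\geq(n/a)^p=n^{p-1}b.
  \]
  So $b$ of them agree on $V\setminus\{v\}$. Their $b$ values at $v$ contain a copy of a member of
  $\cB$, which proves the claim.

  By induction, for each $h$ there is an integer $e_h$, independent of $M$ and $t$, such that
  $t^{e_h}$ forces $\cF_0^{(h)}$ whenever $t$ forces $\cF_0$. Proposition~\ref{prop:general} gives
  an $h$ with $\cC\cap\cF_0^{(h)}=\varnothing$. Thus, if $M\in\cC$, $t>k$ and $|M|\geq t^{e_h}$,
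  then $t$ does not force $\cF_0$, so some $t$-subset of $M$ is trivial.
\end{proof}

\section{The minimal obstructions}\label{sec:minimal}

A \emph{minimal obstruction} is a hereditary class without $\AEHP$ all of whose proper hereditary
subclasses have $\AEHP$. By Theorem~\ref{thm:basis}, these are the inclusion-minimal ages of
non-trivial $q$-patterns. So there are finitely many, and every class without $\AEHP$ contains one.
We now identify them.

\begin{definition}
  A \emph{complex} on $[r]$ is a family $\Delta$ of subsets of $[r]$ that contains all singletons
  and is closed under subsets. A finite subset of $X_r$ is \emph{$\Delta$-admissible} if the
  alphabets of its inner nodes belong to $\Delta$. For an $r$-pattern $\Pi$, let $\Age(\Pi,\Delta)$
  be the hereditary class of structures that $\Pi$ induces on $\Delta$-admissible sets. A
  \emph{$\Delta$-comb} is a set $\{a^nbbb\cdots\mid n\in\NN\}$ with $a\neq b$ and
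  $\{a,b\}\in\Delta$.

  The pair $(\Pi,\Delta)$ is \emph{critical} if $\Pi$ is trivial on each $\Delta$-comb and $\Delta$
  is inclusion-minimal among the complexes for which $\Age(\Pi,\Delta)$ has a non-trivial member.
\end{definition}

Criticality can be read off from the values of $\Pi$ on shapes with at most $k$ leaves.

\begin{theorem}\label{thm:minimal}
  The minimal obstructions are exactly
  \begin{enumerate}
  \item\label{m:chain} the ages of infinite non-trivial chainable structures, and
  \item\label{m:crit} the classes $\Age(\Pi,\Delta)$ with $(\Pi,\Delta)$ critical.
  \end{enumerate}
  In~\ref{m:crit} it suffices to consider $q$-patterns.
\end{theorem}

For a tuple $g$ of words, let $\Delta_g$ be the least complex for which $g$ is admissible. Every
complex with a member of size two has this form, since all its members of size at least two can be
used as alphabets in one tree.

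\begin{lemma}\label{lem:age}
  We have $\Age(\Pi_g)=\Age(\Pi,\Delta_g)$.
\end{lemma}

\begin{proof}
  By the replacement rule, finite subsets of the image of $\sigma_g$ are $\Delta_g$-admissible.
  Conversely, for each $J\in\Delta_g$ with $|J|\geq2$ there are distinct indices $a(J,j)$, $j\in J$,
  such that $(g_{a(J,j)})_{j\in J}$ is a $J$-star. Given a $\Delta_g$-admissible shape, change the
  label $j$ to $a(J,j)$ at every node with alphabet $J$. The replacement rule sends the result back
  to the given shape.
\end{proof}

The key point is that, apart from combs, the maps $\sigma_g$ explain all inclusions between ages of
patterns.

\begin{lemma}\label{lem:rigid}
  Let $\Pi$ be an $r$-pattern that is trivial on each $\Delta$-comb, and let $\Pi'$ be a non-trivial
  $s$-pattern with $\Age(\Pi')\subseteq\Age(\Pi,\Delta)$. Then $\Pi'=\Pi_g$ for some
  $\Delta$-admissible tuple $g$ of $s$ words of length $s$.
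\end{lemma}

\begin{proof}
  Let $h\df k+2$. For large $H$, embed $\Pi'\rest_{[s]^H}$ in $\Pi$ with $\Delta$-admissible image,
  and color tuples by the shapes of their images. Lemma~\ref{lem:ramsey} gives an embedding $f$ of
  $\Pi'\rest_{[s]^h}$ in $\Pi$, with $\Delta$-admissible image, such that the shape of $\vec x$
  determines the shape of $f(\vec x)$ for tuples of length at most $s+1$.

  For distinct $x,y,z$, write $xy|z$ if $x\wedge y$ is not a prefix of $z$. We claim that
  \begin{equation}\label{eq:C}
    xy|z\implies f(x)f(y)|f(z).
  \end{equation}
  Let $Y$ be the set of words in $[s]^h$ that begin with a fixed letter $a$, and fix
  $z\in[s]^h\setminus Y$. It suffices to prove~\eqref{eq:C} for $x,y\in Y$, since all shapes of
  triples with $xy|z$ arise in this way. For $x\in Y$, let $u(x)$ be the shortest prefix of $f(x)$
  that is not a prefix of $f(z)$. Then $f(x)f(y)|f(z)$ holds exactly when $u(x)=u(y)$. By the choice
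  of $f$, this depends only on the shape of $(x,y)$.

  Suppose that $u$ is injective. All pairs $(f(x),f(z))$ with $x\in Y$ have the same shape. So the
  sequences $f(x)$ leave the branch $f(z)$ at distinct nodes, always with the same two letters.
  Hence $f(Y)$ has the shape of a subset of a $\Delta$-comb, and $\Pi'\rest_Y$ is trivial. This is
  impossible, because $Y$ contains every shape with $k+1$ leaves.

  Thus $u(x)=u(y)$ for the pairs of some shape. That is, there are $i\neq j$ such that $u(x)=u(y)$
  whenever $x$ begins with $ai$ and $y$ begins with $aj$. Fixing $y$, we see that $u$ is constant on
  the words beginning with $ai$. These contain pairs of every shape, so $u$ is constant on $Y$. This
  proves~\eqref{eq:C}.

  Choose a tuple $g$ of words of length $s$ with the shape of the $f$-image of a star. It is
  $\Delta$-admissible. Let $S\subseteq[s]^h$ have a root with alphabet $I$, and let $S_i$ be the
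  part of $S$ under the label $i$. If $|S_i|\geq2$, then the root of $f(S_i)$ is $f(x)\wedge f(y)$
  for some $x,y\in S_i$, so by~\eqref{eq:C} it is not a prefix of any element of
  $f(S\setminus S_i)$. Pick $x_i\in S_i$ for each $i\in I$. It follows that the tree of $f(S)$ is
  the tree of $(f(x_i))_{i\in I}$ with the tree of $f(S_i)$ attached at its $i$th leaf. Moreover,
  $(f(x_i))_{i\in I}$ has the shape of $(g_i)_{i\in I}$. By induction on $|S|$, the map $f$ obeys the
  replacement rule. So $\Pi'$ and $\Pi_g$ agree on $[s]^h$, and therefore everywhere.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:minimal}}
  A class as in~\ref{m:chain} has exactly one structure of each size, and the one of size $k+1$ is
  non-trivial. It therefore fails $\AEHP$. Its proper hereditary subclasses have members of bounded
  size, so they have no limits and satisfy $\AEHP$.

  Let $(\Pi,\Delta)$ be critical. By Lemma~\ref{lem:age}, $\Age(\Pi,\Delta)$ is the age of a
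  non-trivial pattern, so it fails $\AEHP$ by Theorem~\ref{thm:basis}. Let $\cD$ be a hereditary
  subclass that also fails $\AEHP$. Then $\cD$ contains the age of a non-trivial pattern, and by
  Lemma~\ref{lem:rigid} this pattern is $\Pi_g$ for some $g$ with $\Delta_g\subseteq\Delta$. Its age
  is $\Age(\Pi,\Delta_g)$, so criticality gives $\Delta_g=\Delta$. Hence $\cD=\Age(\Pi,\Delta)$.

  Conversely, a minimal obstruction $\cC$ contains the age of a non-trivial $q$-pattern $\Pi$.
  Choose a minimal $\Delta$ for which $\Age(\Pi,\Delta)$ has a non-trivial member. Either
  $(\Pi,\Delta)$ is critical, or $\Pi$ is non-trivial on a $\Delta$-comb. A pattern is chainable on
  every comb, since the shape of a tuple of sequences $a^nbb\cdots$ is determined by the order of
  the exponents $n$. So $\cC$ contains one of the listed classes, and it equals that class by
  minimality.
\end{proofof}

\begin{proposition}\label{prop:principal}
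  For a hereditary class $\cC\notin\AEHP$, the following are equivalent.
  \begin{enumerate}
  \item There is a family $\cG$ of finite structures such that a hereditary $\cD\subseteq\cC$ has
    $\AEHP$ if and only if it omits some member of $\cG$.
  \item $\cC$ contains exactly one of the classes in Theorem~\ref{thm:minimal}.
  \end{enumerate}
\end{proposition}

\begin{proof}
  If $\cC$ contains only one minimal obstruction, take it as $\cG$. If it contains two, any such
  $\cG$ lies in their intersection. But the intersection has $\AEHP$ by minimality, so it must omit
  a member of $\cG$, a contradiction.
\end{proof}

\section{Minimal obstructions for hypergraphs}\label{sec:hyper}

Let $b(k)$ be the number of minimal obstructions that consist of $k$-uniform hypergraphs. A pattern
that is a $k$-hypergraph is a function assigning $1$ (edge) or $0$ (non-edge) to each shape of a
$k$-set. Chainable hypergraphs are trivial. So item~\ref{m:chain} of Theorem~\ref{thm:minimal}
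contributes nothing, and the hypothesis on combs always holds. A pair $(\Pi,\Delta)$ is critical
when $\Delta$ is minimal such that this function is non-constant on $\Delta$-admissible shapes.

For $k=2$, a critical complex is generated by two pairs, one giving edges and the other non-edges.
The resulting class is that of cographs, so $b(2)=1$, as in~\cite[Theorem~8.10]{CM22a}.

For $k=3$, a shape is either a star or \emph{binary}. A binary shape is specified by a two-letter
alphabet at the root, the letter in it under which two of the leaves lie, and a two-letter alphabet
at the lower inner node. Consider the following pairs $(\Pi,\Delta)$ on three letters.
\begin{enumerate}[label=(\Alph*), ref=(\Alph*)]
\item\label{tA} $\Delta=2^{[3]}$, all binary shapes have the same value, and the star has the other
  value.
\item\label{tB} $\Delta$ is generated by one pair, and its two admissible shapes have different
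  values.
\item\label{tC} $\Delta$ is generated by two pairs $\alpha\neq\beta$. The two shapes using only
  $\alpha$ have a common value $c_\alpha$, the two using only $\beta$ have a common value $c_\beta$,
  and the eight admissible shapes do not all have the same value.
\end{enumerate}
In~\ref{tC}, let $m_\alpha\in\{0,1,2\}$ count the edges among the two shapes with root alphabet
$\alpha$ and lower alphabet $\beta$, and define $m_\beta$ symmetrically. The \emph{signature} is
the multiset $\{(c_\alpha,m_\alpha),(c_\beta,m_\beta)\}$. Of the $21$ multisets of this form, only
$\{(0,0),(0,0)\}$ and $\{(1,2),(1,2)\}$ are excluded.

\begin{theorem}\label{thm:count}
  We have $b(3)=22$: there are two minimal obstructions of type~\ref{tA}, one of type~\ref{tB}, and
  one of type~\ref{tC} for each of the $19$ signatures. As $k\to\infty$,
  \[
    b(k)=2^{k^{(2+o(1))k}}.
  \]
\end{theorem}

\begin{proof}
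  Let $k=q=3$. A critical complex is $2^{[3]}$ or is generated by one, two or three pairs. Three
  pairs are impossible: every binary shape uses at most two pairs, so a function that is constant
  for each choice of two pairs is constant on all binary shapes. In the other three cases,
  criticality is exactly the condition in~\ref{tA}, \ref{tB} or~\ref{tC}.

  In types~\ref{tB} and~\ref{tC}, we may rename the two labels at all nodes with alphabet $\alpha$,
  and independently at all nodes with alphabet $\beta$, as long as the alphabets remain distinct.
  This is a bijection on admissible shapes that commutes with passing to subsets. Hence
  type~\ref{tB} gives one class, and in type~\ref{tC} the class depends only on the signature. So
  $b(3)\leq22$.

  Now suppose that two of the listed pairs satisfy $\Age(\Pi',\Delta')=\Age(\Pi,\Delta)$. Choose
  $g'$ with $\Delta_{g'}=\Delta'$. Lemmas~\ref{lem:age} and~\ref{lem:rigid} give $\Pi'_{g'}=\Pi_g$
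  for a $\Delta$-admissible $g$. For each pair $\alpha=\{a,b\}\in\Delta'$, choose $i,j$ such that
  $g'_i$ and $g'_j$ split with letters $a$ and $b$, respectively. Then $g_i$ and $g_j$ split with
  some letters $a^*$ and $b^*$, and $\alpha^*\df\{a^*,b^*\}\in\Delta$. By the replacement rule,
  relabeling the nodes by these bijections $\alpha\to\alpha^*$ sends each $\Delta'$-admissible
  binary shape to a $\Delta$-admissible one with the same value.

  Type~\ref{tB} is the only one that is non-constant on the shapes using a single pair, and
  type~\ref{tA} is the only one that is constant on all admissible binary shapes. Applying the
  relabeling in both directions, we see that the two types agree. In type~\ref{tA}, the values on
  binary shapes agree too. In type~\ref{tC}, we have $\alpha^*\neq\beta^*$, since otherwise all
  eight values would coincide, and so the signatures agree. Thus $b(3)=22$.

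  For general $k\geq3$, every minimal obstruction is the age of a $k$-pattern. A shape with $k$
  leaves is a plane tree with at most $2k-2$ edges, together with labels from $[k]$ on these edges.
  There are at most $4^{2k}k^{2k}$ shapes, so $b(k)\leq2^{(4k)^{2k}}$.

  For the lower bound, let $k$ be large and $r\df\lceil k/\ln k\rceil\geq3$. Let $\mathcal S$ be the
  set of shapes of $k$-subsets of $X_r$ that have a node with alphabet $[r]$. We can start from the
  star and add $k-r$ new roots in turn, placing the old tree under one letter and a new leaf under
  another. This shows that
  \[
    |\mathcal S|\geq(r(r-1))^{k-r}=k^{(2-o(1))k}.
  \]
  Each non-empty subset of $\mathcal S$, taken as the set of edge shapes, defines an $r$-pattern
  $\Pi$ for which $(\Pi,2^{[r]})$ is critical. By Lemma~\ref{lem:rigid}, every $r$-pattern with the
  same age as $\Pi$ equals $\Pi_g$ for one of at most $r^{r^2}$ tuples $g$. Therefore
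  $b(k)\geq(2^{|\mathcal S|}-1)/r^{r^2}\geq2^{k^{(2-o(1))k}}$.
\end{proof}

\begin{discussion}
  The number $q$ in Theorem~\ref{thm:basis} cannot be lowered. For graphs, all $2$-patterns are
  trivial. For $k\geq3$, let $E_k$ be the $k$-pattern whose edges are the stars, that is, the
  iterated blow-up of an edge. If $g$ has fewer than $k$ entries, then $(E_k)_g$ has no edges. By
  Lemma~\ref{lem:rigid}, $\Age(E_k)$ contains the age of no non-trivial pattern on fewer than $k$
  letters.
\end{discussion}

Forbidding any one cograph gives $\AEHP$. Nothing similar survives in higher uniformity.

\begin{proposition}
  If $k\geq3$ and $F$ is a $k$-hypergraph, then the class of $F$-free $k$-hypergraphs has $\AEHP$ if
  and only if $|F|\leq k$.
\end{proposition}

\begin{proof}
  If $|F|\leq k$, all members of the class are trivial. Otherwise, fix $k+1$ vertices of $F$. In
  $E_k$, any $k+1$ vertices span at most two edges: a $k$-set meeting a star in $k-1\geq2$ points is
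  a star only if its new point lies under the same node and label as the omitted point. So $E_k$ or
  its complement is $F$-free, unless our vertices span at most two edges and at most two non-edges.
  In that case $k=3$ and they span exactly two edges. Then use type~\ref{tC} with signature
  $\{(0,0),(1,2)\}$, where the value of a triple depends only on its root alphabet. At least three
  of the triples in any $4$-set have the same root, so no admissible $4$-set spans exactly two
  edges.
\end{proof}

Except for the last case, this also follows from Theorem~\ref{thm:poly} and the results of
Gishboliner and Tomon~\cite{GT21}. They show that forbidding the $3$-hypergraph with four vertices
and two edges does give trivial sets of polynomial size, so this class separates the two
properties.

\section{Almost trivial sets of positive natural density}\label{sec:density}

A \emph{split} $s$ consists of a symbol $P\in\cL$ and one of its positions. We write
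$P_s(u;\vec v)$ for the truth value of $P$ on the tuple obtained by inserting $u$ in that position
of the $(k(P)-1)$-tuple $\vec v$. A sequence of finite structures is \emph{almost stable} if for
each split $s$ there is $m$ such that, for independent uniformly random vertices
$\rn u_1,\ldots,\rn u_m$ and tuples $\vec{\rn v}_1,\ldots,\vec{\rn v}_m$,
\[
  \Pr\bigl[\text{for all $a,b\in[m]$, }P_s(\rn u_a;\vec{\rn v}_b)\text{ holds exactly when }
  a\leq b\bigr]\longrightarrow0.
\]
The \emph{marginals} of a structure $N$ on $\NN_+$ are the structures $N\rest_{[n]}$. They form an
almost stable sequence whenever $N$ is stable. A set $U\subseteq\NN_+$ is \emph{almost trivial} if
$(N\rest_{U\cap[n]})_n$ is, and its \emph{natural density} is $\lim|U\cap[n]|/n$, when this exists.

\begin{theorem}\label{thm:partition}
  Let $N$ be a structure on $\NN_+$ whose marginals are convergent and almost stable. Then $\NN_+$
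  has a finite or countable partition $(U_i)_{i\in I}$ with the following properties.
  \begin{enumerate}
  \item Each $U_i$ has a natural density $p_i>0$, and $\sum_ip_i=1$.
  \item For all $P\in\cL$ and $i_1,\ldots,i_{k(P)}\in I$, not necessarily distinct, the proportion
    of tuples in $\prod_a(U_{i_a}\cap[n])$ that satisfy $P$ converges to $0$ or to $1$.
  \end{enumerate}
  In particular, every $U_i$ is almost trivial.
\end{theorem}

Convergence cannot be dropped~\cite[Discussion~4.8]{CM22a}. The difficulty is that the partitions
of different marginals might drift apart. We will show that, as $n$ grows, parts can split but
cannot merge. Since the list of their sizes stays the same, they cannot split either.

We begin with a form of the known fact that measures on stable formulas are atomic
(see~\cite{Kei87,CT24}). We include a proof because we need it for $[0,1]$-valued functions.

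\begin{lemma}\label{lem:atomic}
  Let $X,Y$ be standard probability spaces and let $w\colon X\times Y\to[0,1]$ be measurable.
  Suppose that, for some $m$,
  \[
    \int_{X^m\times Y^m}\prod_{a\leq b}w(x_a,y_b)\prod_{a>b}(1-w(x_a,y_b))=0.
  \]
  Then the support $S\subseteq L^1(Y)$ of the distribution of $w(\rn x,\cdot)$ is countable and
  consists of indicator functions.
\end{lemma}

\begin{proof}
  The function
  \[
    \Phi(f_1,\ldots,f_m)\df\prod_{b=1}^m\int_Y\prod_{a\leq b}f_a\prod_{a>b}(1-f_a)
  \]
  is continuous and non-negative on $S^m$ and has integral zero, so it vanishes on $S^m$. Taking all
  $f_a$ equal shows that the members of $S$ are indicator functions. We view them as sets.

  Suppose that $S$ is uncountable. Being separable, it has a non-empty subset without isolated
  points. We claim that, for every $t$, any such subset $S'$ contains sets $A_\sigma$
  ($\sigma\in\{0,1\}^t$) for which there are sets $D_\tau\subseteq Y$ of positive measure, indexed
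  by the binary words of length less than $t$, such that
  \[
    D_\tau\subseteq A_\sigma\text{ if $\sigma$ begins with $\tau1$},\qquad
    D_\tau\cap A_\sigma=\varnothing\text{ if $\sigma$ begins with $\tau0$}.
  \]
  The case $t=0$ is clear. For $t\geq1$, choose $A^0,A^1\in S'$ such that $A^1\setminus A^0$ has
  measure $\delta>0$. Apply the induction hypothesis to the open balls of radius $2^{-t}\delta$
  around $A^0$ and $A^1$ in $S'$. This gives the sets whose indices begin with $0$ and with $1$,
  respectively. Let $D_\varnothing$ be $A^1\setminus A^0$ with the $2^t$ sets
  $A_\sigma\symdiff A^{\sigma_1}$ removed. It has positive measure, which proves the claim.

  Choose $y_\tau\in D_\tau$ in a non-null atom of the finite Boolean algebra generated by the
  $A_\sigma$. By Hodges' lemma~\cite[Lemma~6.7.9]{Hod93}, a tree of this kind whose height is large
  in terms of $m$ contains a half-graph of order $m$. That is, there are indices such that
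  $y_{\tau(b)}\in A_{\sigma(a)}$ exactly when $a\leq b$, for $a,b\in[m]$. The $b$th factor of
  $\Phi(A_{\sigma(1)},\ldots,A_{\sigma(m)})$ is then at least the measure of the atom containing
  $y_{\tau(b)}$. This contradicts $\Phi=0$.
\end{proof}

From now on, let $N$ be as in Theorem~\ref{thm:partition}. Define pseudometrics on $\NN_+$ by
\[
  d_n(u,u')\df\sum_s\Pr[P_s(u;\vec{\rn v})\neq P_s(u';\vec{\rn v})],
\]
where the sum is over all splits and the entries of $\vec{\rn v}$ are independent and uniform in
$[n]$. Write $\diam_n$ for the corresponding diameter. The reason that parts cannot merge is the
evident inequality
\begin{equation}\label{eq:mono}
  d_n\leq(m/n)^{k-1}d_m\qquad(n\leq m).
\end{equation}
We also have $|d_{n+1}-d_n|=O(1/n)$ uniformly.

\begin{lemma}\label{lem:cells}
  There are a finite or countable set $I$, numbers $p_i>0$ with $\sum_{i\in I}p_i=1$, and, for each
  $n$, pairwise disjoint sets $U_i^n\subseteq[n]$ such that for each fixed $i$,
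  \begin{equation}\label{eq:cells}
    |U_i^n|/n\to p_i,\qquad\diam_n(U_i^n)\to0,\qquad|U_i^n\symdiff U_i^{n+1}|=o(n).
  \end{equation}
  Moreover, if $A_n\subseteq[n]$ and $\diam_n(A_n)\to0$ along a subsequence, then along it
  \begin{equation}\label{eq:sep}
    \min\{|A_n\cap U_i^n|,\ |A_n\setminus U_i^n|\}=o(n).
  \end{equation}
\end{lemma}

\begin{proof}
  Fix a theon for the limit of the marginals. For the split $s$ of $P$ at position $j$, let
  $w_s(x,y)$ be the conditional probability of $\cN_P$ given that $\rn\xi_{\{j\}}=x$ and that the
  variables indexed by sets avoiding $j$ equal $y$. In $\rn K_{\NN_+}$, take distinct vertices $u_a$
  and pairwise disjoint injective tuples $\vec v_b$ avoiding them. Condition on the vertex variables
  $x_a$ of the $u_a$ and on the variables $y_b$ inside each $\vec v_b$. The events
  $P_s(u_a;\vec v_b)$ then depend on disjoint sets of the remaining variables, so they are
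  independent, with probabilities $w_s(x_a,y_b)$. Almost stability therefore gives the hypothesis of
  Lemma~\ref{lem:atomic} for each $w_s$.

  It follows that the random tuple $(w_s(\rn x,\cdot))_s$ consists of indicator functions and has a
  purely atomic distribution. Let $I$ be its set of atoms, let $p_i$ be their masses, and let $d$ be
  the metric on $I$ given by the sum over $s$ of the $L^1$ distances.

  Let $\rn u_1,\ldots,\rn u_t$ be independent and uniform in $[n]$, and let $\rn i_1,\ldots,\rn i_t$
  be independent with distribution $p$. We claim that
  \begin{equation}\label{eq:law}
    (d_n(\rn u_a,\rn u_b))_{a<b}\longrightarrow(d(\rn i_a,\rn i_b))_{a<b}
    \quad\text{in distribution.}
  \end{equation}
  These variables are bounded, so it is enough to compare mixed moments. A mixed moment on the left
  is a sum of probabilities of events of the form ``$P_{s_\ell}(\rn u_{a_\ell};\vec{\rn v}_\ell)\neq
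  P_{s_\ell}(\rn u_{b_\ell};\vec{\rn v}_\ell)$ for all $\ell$'', with independent random tuples
  $\vec{\rn v}_\ell$. Since the marginals converge, such a probability tends to its value in the
  theon. Since the $w_s$ are almost everywhere $\{0,1\}$-valued, that value is the expectation of
  $\prod_\ell\|w_{s_\ell}(\rn x_{a_\ell},\cdot)-w_{s_\ell}(\rn x_{b_\ell},\cdot)\|_1$. Summing
  gives~\eqref{eq:law}.

  \emph{Construction of the sets.} Fix a finite $J\subseteq I$ and $\epsilon>0$. Choose
  $\theta\in(0,\epsilon)$ that is not a value of $d$, and is so small that the points of $J$ are
  more than $2\theta$ apart and the $\theta$-ball around each $i\in J$ has mass less than
  $p_i+\epsilon$. Take independent uniform points $\rn u_i\in[n]$ for $i\in J$. Their mutual
  distances and the relative sizes of their $\theta$-balls in $([n],d_n)$ converge jointly in
  distribution to the corresponding variables in $(I,d,p)$. Indeed, their mixed moments are
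  expectations of bounded functions of a larger distance matrix, and these functions are almost
  surely continuous at the limit in~\eqref{eq:law}. In the limit, the points equal $(i)_{i\in J}$
  with positive probability. So for all large $n$ there are disjoint $\theta$-balls in $[n]$,
  indexed by $J$, with relative sizes within $\epsilon$ of the $p_i$. Let $J$ increase to $I$ and
  $\epsilon$ decrease to $0$ sufficiently slowly with $n$, and put $U_i^n\df\varnothing$ for the
  unused indices. This gives the first two properties in~\eqref{eq:cells}.

  \emph{These two properties imply~\eqref{eq:sep}.} Otherwise, both sets in~\eqref{eq:sep} have size
  at least $cn$ along a further subsequence, for some $c>0$. Their product is disjoint from every
  square $U_j^n\times U_j^n$. Fix $\theta>0$ and a finite $J\subseteq I$. Eventually, all pairs in
  this product and in the squares with $j\in J$ are at distance at most $\theta$. By~\eqref{eq:law},
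  \[
    \Pr[d(\rn i_1,\rn i_2)\leq\theta]\geq c^2+\sum_{j\in J}p_j^2.
  \]
  Letting $J$ increase to $I$ and $\theta\to0$ contradicts
  $\Pr[d(\rn i_1,\rn i_2)=0]=\sum_jp_j^2$.

  \emph{Matching consecutive marginals.} Fix $i$. Finitely many of the $U_j^{n+1}$ eventually cover
  all but $p_in/2$ points. So every subsequence has a further subsequence along which
  $|U_i^n\cap U_j^{n+1}|\geq cn$ for some fixed $j$ and $c>0$. Apply~\eqref{eq:sep} to the set
  $U_i^n$ at time $n+1$, and to the set $U_j^{n+1}\cap[n]$ at time $n$. This gives
  $|U_i^n\symdiff U_j^{n+1}|=o(n)$ along that subsequence, and hence $p_j=p_i$. Therefore, along the
  whole sequence,
  \[
    \min\{|U_i^n\symdiff U_j^{n+1}|\mid p_j=p_i\}=o(n).
  \]
  Only finitely many indices have any given mass, and their sets are disjoint and of linear size. So
  for large $n$ the minimizers define a permutation of these indices. For each mass separately,
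  relabel the sets by these permutations, successively in $n$. We obtain the last property
  in~\eqref{eq:cells}. The first two properties survive the relabeling, and hence so
  does~\eqref{eq:sep}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:partition}}
  Take the sets of Lemma~\ref{lem:cells}. For $n\leq m$, put
  \[
    e_i(n,m)\df|(U_i^m\cap[n])\setminus U_i^n|.
  \]
  We first show that, for fixed $i\in I$ and $K>1$,
  \begin{equation}\label{eq:oneway}
    \max_{n\leq m\leq Kn}e_i(n,m)=o(n).
  \end{equation}
  Suppose that $K=1+p_i/2$. Uniformly for $n\leq m\leq Kn$, the set $U_i^m\cap[n]$ has size at least
  $|U_i^m|-(m-n)\geq p_in/2-o(n)$, and by~\eqref{eq:mono} its $d_n$-diameter is $o(1)$.
  Apply~\eqref{eq:sep} with the worst choice of $m$ for each $n$. We get $\epsilon_n\to0$ such that,
  for every $m$ in this range,
  \[
    e_i(n,m)\leq\epsilon_nn\qquad\text{or}\qquad e_i(n,m)\geq(p_i/2-\epsilon_n)n.
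  \]
  But $e_i(n,n)=0$, and $|e_i(n,m+1)-e_i(n,m)|\leq|U_i^m\symdiff U_i^{m+1}|=o(n)$ uniformly. So for
  large $n$ the gap is never crossed, which proves~\eqref{eq:oneway} for this $K$. Any other $K$
  follows from a bounded number of applications of the inequality
  $e_i(n,m')\leq e_i(n,m)+e_i(m,m')$, valid for $n\leq m\leq m'$.

  Next we reverse the inclusion. For a finite $J\subseteq I$, disjointness gives
  \[
    |U_i^n\setminus U_i^m|\leq\sum_{j\in J\setminus\{i\}}e_j(n,m)
    +\Bigl|[m]\setminus\bigcup_{j\in J}U_j^m\Bigr|
    \leq\Bigl(1-\sum_{j\in J}p_j\Bigr)Kn+o(n),
  \]
  uniformly for $n\leq m\leq Kn$. As $J$ is arbitrary, we conclude that
  \begin{equation}\label{eq:coherent}
    \max_{n\leq m\leq Kn}|(U_i^m\cap[n])\symdiff U_i^n|=o(n).
  \end{equation}

  Now define the disjoint sets
  \[
    U_i\df\bigcup_{t\geq1}\bigl(U_i^{2^t}\cap(2^{t-1},2^t]\bigr).
  \]
  For fixed $K$, boundedly many dyadic intervals meet $(n/K,n]$. By~\eqref{eq:coherent}, the sets
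  $U_i\cap[n]$ and $U_i^n$ differ in $o(n)$ points of each. So they differ in at most $n/K+o(n)$
  points in total. As $K$ is arbitrary, $|(U_i\cap[n])\symdiff U_i^n|=o(n)$. Thus $U_i$ has natural
  density $p_i$. Since $\sum_ip_i=1$, the uncovered integers have density zero, and we add them to
  one of the parts.

  Finally, fix $P$ and $i_1,\ldots,i_{k(P)}$, and let $\rho_n$ be the proportion in the statement.
  It differs by $o(1)$ from the proportion for $\prod_aU_{i_a}^n$. Take two independent uniform
  tuples from the latter product and turn one into the other one entry at a time. Step $a$ changes
  the truth value of $P$ with probability at most
  \[
    \diam_n(U_{i_a}^n)\prod_{b\neq a}\frac{n}{|U_{i_b}^n|}=o(1).
  \]
  Hence $\rho_n(1-\rho_n)\to0$. Also $\rho_{n+1}-\rho_n\to0$, so $\rho_n$ converges to $0$ or to
  $1$.
\end{proofof}

\begin{theorem}\label{thm:density}
  For a structure $N$ on $\NN_+$, the following are equivalent.
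  \begin{enumerate}
  \item $N$ has an almost trivial set of positive natural density.
  \item There is a set $U$ of positive natural density such that $(N\rest_{U\cap[n]})_n$ is
    convergent and almost stable.
  \end{enumerate}
  The same holds with lower density in both items.
\end{theorem}

\begin{proof}
  An almost trivial sequence is convergent and almost stable. For the converse, enumerate $U$ in
  increasing order and apply Theorem~\ref{thm:partition} to $N\rest_U$. This gives an almost trivial
  $U'\subseteq U$ for which $|U'\cap[n]|/|U\cap[n]|$ has a positive limit.
\end{proof}

In view of Theorem~\ref{thm:upper}, one could hope to replace stability by $\AEHP$ here as well.
This fails already for graphs.

\begin{example}\label{ex:circle}
  Join $u,v\in\NN_+$ when $\ln(u/v)$ is at distance more than $1/3$ from every integer. Three points
  on a circle of length $1$ cannot be pairwise more than $1/3$ apart, so this graph $G$ is
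  triangle-free and its age has $\AEHP$. Let $U$ have positive natural density. If $\rn u$ is
  uniform in $U\cap[n]$, then $\rn u/n$ tends in distribution to a uniform point of $(0,1)$.
  Adjacency depends only on ratios and has a null boundary. Hence $(G\rest_{U\cap[n]})_n$ converges
  to a limit that does not depend on $U$ and has edge density strictly between $0$ and $1$. So $G$
  has convergent marginals, but no almost trivial set of positive natural density.

  The same argument applies if distinct $u,v$ are joined when $1/2<u/v<2$. This second graph has no
  induced $4$-cycle, since the larger neighbors of any vertex form a clique.
\end{example}

With a single forbidden graph, these examples leave only the stable cases.

\begin{proposition}
  For a finite graph $F$, the following are equivalent.
  \begin{enumerate}
  \item\label{f:dens} Every $F$-free graph on $\NN_+$ with convergent marginals has an almost
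    trivial set of positive natural density.
  \item\label{f:path} $F$ is an induced subgraph of the three-vertex path or of its complement.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Under~\ref{f:path}, every $F$-free graph is a disjoint union of cliques or the complement of one.
  Such graphs are stable, so Theorem~\ref{thm:partition} applies.

  Otherwise, $F$ contains a triangle, a $4$-cycle, the complement of one of these, or the
  four-vertex path. Example~\ref{ex:circle} and complementation cover all cases but the last. For
  the last, sample $\rn K_{\NN_+}$ from a limit of cographs with no trivial sub-object. Almost
  surely, it has no induced four-vertex path and, by the strong law for $U$-statistics, its
  marginals converge to that limit. It then violates~\ref{f:dens}.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

Theorems~\ref{thm:basis} and~\ref{thm:minimal} determine $\AEHP$ in every finite relational
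language. We have no comparable description of the hereditary classes in which convergent marginals
always give an almost trivial set of positive natural density. They include the stable classes, and
Example~\ref{ex:circle} shows that they do not include all classes with $\AEHP$. Are they
characterized by finitely many obstructions?

The exponent in Theorem~\ref{thm:poly} passes through Lemma~\ref{lem:ramsey} and is very small. It
would be interesting to know its true dependence on the sizes of the forbidden structures, and to
know the complexity of deciding $\AEHP$ from a finite forbidden family.

\appendix

\section{A Ramsey theorem for shapes}\label{sec:ramsey}

We give the standard induction for leaf sets of trees (see~\cite{Deu75,BP10}), keeping track of the
labels.

\begin{proofof}{Lemma~\ref{lem:ramsey}}
  An \emph{$h$-copy} is a set with the shape of $[r]^h$, and we identify it with $[r]^h$. A
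  \emph{cone of depth $j$} consists of the words with a given prefix of length $j$. It suffices to
  prove the following for each shape $s$ of a set:
  \begin{quote}
    for all $m,h$ there is $H$ such that every $m$-coloring of the subsets of $[r]^H$ of shape $s$
    is constant within some $h$-copy.
  \end{quote}
  Indeed, shape-preserving maps preserve the lexicographic order. So we can color a set by the list
  of colors of the rearrangements of its increasing enumeration, and treat the finitely many shapes
  one after another. We use induction on the number of leaves of $s$.

  For one leaf, $H=mh$ works, by induction on $m$. If the last color appears in every cone of depth
  $h$, choose one word of that color from each such cone. Otherwise, pass to a cone that misses this
  color.

  Now let the root of $s$ have alphabet $I$, with subtrees of shapes $s_i$ for $i\in I$. The
  induction hypothesis has the following product form. For every $j$ there is $G(j)\geq j$ such that
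  each $m$-coloring of the tuples $(S_i)_{i\in I}$, where $S_i\subseteq[r]^{G(j)}$ has shape $s_i$,
  is constant once each $S_i$ is confined to a suitable $j$-copy. To see this, add the coordinates
  one at a time. Confine the earlier coordinates to a cube that is large enough for them, and color
  the new coordinate by the entire coloring that it induces on them.

  Set $H_0\df0$ and $H_{j+1}\df G(H_j)+1$. We claim that $[r]^{H_j}$ contains a $j$-copy within
  which the color of a set of shape $s$ depends only on its root. For the step from $j$ to $j+1$,
  use the product form to shrink the $r$ cones of depth one to $H_j$-copies so that all sets of
  shape $s$ rooted at the empty word have the same color. Then apply the claim for $j$ inside each
  of these copies and take the union.

  We are left with an $m$-coloring of the inner nodes of $[r]^j$, where nodes that are not roots of
  sets of shape $s$ are colored arbitrarily. If $j\geq h_1+\cdots+h_m$, then for some color $c$
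  there is an $h_c$-copy whose inner nodes all have color $c$. This is clear if some $h_c$ is zero.
  Otherwise, let $c$ be the color of the root and apply induction in each cone of depth one, with
  $h_c$ lowered by one. Either some cone gives the required copy in another color, or the union of
  the $r$ copies in color $c$ is an $h_c$-copy. Taking all $h_c=h$ and $j=mh$ finishes the proof.
\end{proofof}

\end{document}
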